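\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\hS}{\widehat{S}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{question}{Question}

\title{From circle actions to actions on foliated planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

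\begin{document}
\maketitle

\begin{abstract}
A foliation of the plane is determined by the pre-lamination it induces on its circle at infinity. Bonatti and Marty asked when a group action on that circle, preserving the pre-lamination, extends to an action on the disc preserving the foliation. We prove that an action of a countable group extends as soon as no element shifts an infinite family of non-separated leaves. Prong singularities are allowed. Neither hypothesis can be dropped, and for actions with shifts we prove that there is no Borel criterion for extension.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Short presentation of the question}

By work of Mather \cite{Mather} and Bonatti \cite{Bo}, a foliation $\FF$ of the plane, possibly with prong singularities, has a canonical compactification by a closed disc $D^2$. The pairs of endpoints of its leaves form a pre-lamination $L_\FF$ of $S^1=\partial D^2$. Bonatti and Marty \cite{BM} characterized the pre-laminations obtained in this way, and proved that $L_\FF$ determines $\FF$. They present the equivariant version of this statement as a long-term motivation of their work, and leave it open. Write $\Aut(L_\FF)$ for the group of homeomorphisms of $S^1$ that preserve $L_\FF$.

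\begin{question}[{\cite[Question 2]{BM}}]
Let $\varphi\colon G\to\Aut(L_\FF)$ be a group action. When is $\varphi$ the restriction to $S^1$ of an action on $D^2$ preserving $\FF$?
\end{question}

If it is, we say that $\varphi$ \emph{extends}. Each single element of $\Aut(L_\FF)$ extends, and therefore so does every action of a free group. The difficulty lies in the relations. A relation of $G$ lifts to a homeomorphism that slides every leaf along itself, and there is no reason for it to be the identity.

With two transverse foliations this freedom disappears, since a point is the intersection of two leaves. In that setting Barthelm\'e, Bonatti and Mann \cite{BBM} proved that every action extends, in a unique way. This is one step in the program of rebuilding pseudo-Anosov flows from group actions; see \cite{MT} for the step from the plane to the flow. For a single foliation, the earlier results that we know concern individual homeomorphisms or isotopy classes \cite{Kaplan,BM,MP}.

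We show that the answer depends on how the group acts on the non-separated leaves.

\subsection{Statement of our results: actions that extend}

As in \cite{BM}, a \emph{$pA$-foliation} is a foliation of the plane whose singularities, if any, are isolated $k$-prongs with $k\geq3$, with no connection between them. For us a \emph{leaf} is either a non-singular leaf or a separatrix. A \emph{branching} is a maximal family of at least two leaves that are accumulated by a common family of leaves. It carries a left-right order.

We say that $g\in\Aut(L_\FF)$ \emph{shifts} a branching $\mu$ if $g(\mu)=\mu$ and some leaf of $\mu$ has an infinite orbit under $g$. This can be read on the circle: it means that $g$ preserves a complementary region of $L_\FF$ and has an infinite orbit among its sides \cite[Sections 5.3 and 8.8]{BM}. An action is \emph{without shift} if none of its elements shifts a branching.

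\begin{maintheorem}\label{t.main}
Let $\FF$ be a $pA$-foliation and $G$ a countable group. Every action $\varphi\colon G\to\Aut(L_\FF)$ without shift extends. In particular, if all the branchings of $\FF$ are finite, then every action of a countable group extends.

Moreover, the extension can be chosen so that:
\begin{itemize}
\item it preserves a complete length on the leaves, varying continuously from leaf to leaf;
\item an element that preserves an oriented leaf fixes it pointwise.
\end{itemize}
\end{maintheorem}

Nothing is assumed on the algebra of $G$, on its dynamics or on orientations, and the branchings may be dense.

The theorem also says something about actions that were already known to extend. For an Anosov flow on a closed hyperbolic $3$-manifold $M$, the stable foliation $\FF^s$ of the orbit space has finite branchings \cite{Fenley}. So the action of $\pi_1(M)$ on the circle at infinity of $\FF^s$ has a second extension, in which each periodic leaf is fixed pointwise by a non-trivial element. It is not conjugate to the action given by the flow. Thus the uniqueness in \cite{BBM} fails for one foliation.

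When the branchings are all on the same side, we need no hypothesis on the action.

\begin{maintheorem}\label{t.onesided}
Let $\FF$ be a co-oriented non-singular foliation whose branchings are all accumulated from their negative side. Then the action of the whole group $\Aut(L_\FF)$ extends.
\end{maintheorem}

\subsection{Statement of our results: actions that do not extend}

Both hypotheses of Theorem~\ref{t.main} are needed. Let $F_2$ be the free group of rank two.

\begin{maintheorem}\label{t.examples}
\begin{enumerate}
\item Let $O$ be a countable totally ordered set with a non-trivial increasing automorphism. There are a non-singular foliation $\FF$, whose branchings either have two leaves or are ordered as $O$, and a faithful orientation preserving action $\ZZ\times F_2\to\Aut(L_\FF)$ that does not extend.
\item There is a non-singular foliation $\FF$, all of whose branchings have two leaves, such that the action of $\Aut(L_\FF)$ does not extend, although the action of each of its countable subgroups does.
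\end{enumerate}
\end{maintheorem}

Theorems~\ref{t.main} and~\ref{t.examples} give an exact dichotomy. Fix a countable order $O$, and consider the $pA$-foliations whose infinite branchings are ordered as $O$. \emph{All actions of countable groups on the circles of these foliations, preserving the pre-lamination, extend if and only if $O$ has no non-trivial increasing automorphism.}

One may still hope for a criterion that handles the actions with shifts one at a time. Our last result rules this out, in the sense of the anti-classification theorems of ergodic theory \cite{FRW}.

\begin{maintheorem}\label{t.analytic}
There are a non-singular foliation $\FF$, with exactly two branchings, both ordered as $\ZZ$, and a countable group $G$ with the following property. In the Polish space $\Hom(G,\Homeo(S^1))$, the set of actions that extend to $D^2$ preserving $\FF$ is complete analytic. No Borel set agrees with it on the faithful actions preserving $L_\FF$.
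\end{maintheorem}

The group in Theorem~\ref{t.analytic} is not finitely generated, and some of its elements reverse the orientation of the circle. We do not know whether these two features can be removed.

\paragraph{About the proofs.}
Following Haefliger and Reeb \cite{HR}, we see the plane as a line bundle over its leaf space. For Theorem~\ref{t.main} we build a new bundle on which $G$ acts by translations of the fibers. Its total space is Hausdorff when its transition functions diverge at the branchings. We obtain them as a convergent series of coboundaries, in the spirit of Anosov and Katok \cite{AK}. The absence of shifts is what lets each term pull two non-separated leaves apart without undoing the work of the other terms. A short equivariant proof of Kaplan's uniqueness theorem (Section~\ref{s.unique}) then identifies the new bundle with the given one. The proof of Theorem~\ref{t.examples}(2) borrows a diagonal argument from the theory of automatic continuity \cite{RS,Mann}.

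\section{Preliminary notions}

In this section we fix the terminology and translate the question to the leaf space.

\subsection{Line bundles over non-Hausdorff $1$-manifolds}

Our $1$-manifolds are second countable, but they may be non-Hausdorff or disconnected. A \emph{chart} is an open subset homeomorphic to $\RR$. A $1$-manifold $\Lambda$ is \emph{tame} if any two distinct non-separated points $x,y$ have charts $I_x,I_y$ whose intersection is a component of both $I_x\setminus\{x\}$ and $I_y\setminus\{y\}$. There are then only countably many such pairs \cite[Lemma 3.3]{BM}.

Given an embedding $c\colon[0,1]\to\Lambda$, the germ at $1$ of $c|_{[0,1)}$, up to reparametrization, is a \emph{side}, and $c(1)$ is an \emph{endpoint} of that side. When a side has several endpoints, they form a \emph{branching}. In a tame manifold, two distinct non-separated points are endpoints of exactly one common side.

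A \emph{line bundle} over $\Lambda$ is a \emph{Hausdorff} surface $S$ with a locally trivial projection $p\colon S\to\Lambda$ with fiber $\RR$. It is \emph{oriented} if its fibers are continuously oriented. We then write $<$ for the order on each fiber.

\begin{lemma}\label{l.order}
Let $S$ be an oriented line bundle over a tame manifold, and let $x\neq y$ be non-separated. Up to exchanging $x$ and $y$, the following holds. If $z_n\to z\in p^{-1}(x)$ and $z'_n\to z'\in p^{-1}(y)$, with $p(z_n)=p(z'_n)$, then $z_n<z'_n$ for all large $n$.
\end{lemma}

\begin{proof}
Two compact segments, in the fibers over $x$ and over $y$, have disjoint neighborhoods. We may take these to be product boxes over charts $I_x,I_y$ with connected intersection. Over $I_x\cap I_y$, one of the two boxes always comes before the other. Enlarging the segments does not change which one comes first.
\end{proof}

In the situation of the lemma we write $x\prec y$. This defines a total order on each branching, the \emph{order induced by $S$}.

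\subsection{Foliations and their end pre-laminations}

Let $\FF$ be a $pA$-foliation. We denote by $S$ the complement of $\Sing(\FF)$ in the plane, by $\Lambda$ the leaf space and by $p\colon S\to\Lambda$ the projection. A \emph{face} is the union of a singular point and of two of its successive separatrices. We use the following known facts.

\begin{itemize}
\item[(F1)] (\cite{Mather,Bo}, see \cite[Section 2.3]{BM}.) The plane is the interior of a disc $D^2$ in which every ray of $\FF$ converges to a point of $S^1$, and these endpoints are dense. Every homeomorphism of the plane preserving $\FF$ extends to $D^2$. A non-singular leaf or a face has two distinct endpoints, which determine it. These pairs of endpoints form $L_\FF$.
\item[(F2)] (\cite[Theorems 7.1 and 8.17]{BM}.) Two $pA$-foliations with compactification $D^2$ and with the same end pre-lamination are conjugate by a homeomorphism of $D^2$ that is the identity on $S^1$.
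\item[(F3)] $\Lambda$ is a tame $1$-manifold \cite[Section 8.1]{BM}, and $S$ is a line bundle over $\Lambda$. Local triviality is classical: one moves a transversal by a flow directing the foliation \cite{Whitney,HR}.
\item[(F4)] (\cite{Kaplan}, see \cite[Theorem 6.4]{BM}.) Any connected simply connected $1$-manifold, with any total orders on its branchings, is the leaf space of an oriented non-singular foliation of the plane inducing these orders. A connected $1$-manifold is simply connected when each of its points disconnects it \cite{HR}.
\end{itemize}

The foliation need not be orientable, so we consider the space $\hL$ of oriented leaves. It is a double cover of $\Lambda$, and it is tame. The pull-back $\hS$ of $S$ is an oriented line bundle over $\hL$. We denote by $\iota$ the deck involution of both $\hL$ and $\hS$. It is decreasing on the fibers, so it reverses $\prec$.

\begin{lemma}\label{l.reduction}
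The group $\Aut(L_\FF)$ acts on $\hL$, commuting with $\iota$ and preserving $\prec$. An action $\varphi\colon G\to\Aut(L_\FF)$ extends if and only if the corresponding action on $\hL$ is induced by an action on $S$ preserving $\FF$.
\end{lemma}

\begin{proof}
Let $g\in\Aut(L_\FF)$ and let $h$ be any homeomorphism of $D^2$ extending $g$. Applying (F2) to $h(\FF)$ and $\FF$, we get an extension of $g$ that preserves $\FF$. By (F1), a homeomorphism of $D^2$ preserving $\FF$ is the identity on $S^1$ if and only if it preserves each oriented leaf. So the action of the extension on $\hL$ depends only on $g$. It preserves $\prec$ because the extension lifts to a homeomorphism of $\hS$ that is increasing on the fibers.

Let $h$ be a homeomorphism of $S$ that acts on oriented leaves as $g$ does. The end compactification of $S$ is the sphere $S\cup\Sing(\FF)\cup\{\infty\}$, so $h$ extends to this sphere. It permutes the origins of the separatrices, which are the singular points, and hence it fixes $\infty$. By (F1) it extends to $D^2$. It coincides with $g$ on the endpoints of leaves, and so on $S^1$. All these extensions are by continuity, so they respect composition.
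\end{proof}

\section{Line bundles with the same orders}\label{s.unique}

We prove that a line bundle is determined by the orders it induces, and deduce Theorem~\ref{t.onesided}.

\subsection{An equivariant uniqueness theorem}

For foliations of the plane, the first assertion below is due to Kaplan \cite{Kaplan}. We need it for bases that are not simply connected, and in the presence of $\iota$.

\begin{proposition}\label{p.unique}
Let $S$ and $S'$ be oriented line bundles over a tame $1$-manifold $\Lambda$, inducing the same orders. There is a homeomorphism $\Psi\colon S\to S'$ over the identity of $\Lambda$ that is increasing on the fibers.

If $S$ and $S'$ carry involutions $\iota$ that are decreasing on the fibers and cover the same involution of $\Lambda$, then $\Psi$ can be chosen to commute with $\iota$.
\end{proposition}

\begin{proof}
Take a chart $I$, oriented trivializations $I\times\RR$ of both bundles over $I$, a continuous function $w\colon I\to[0,1]$ with compact support, and a continuous probability density $a$ on $\RR$ with compact support. For $x\in I$, let $m_x$ and $m'_x$ be the measures $w(x)a(u)\,du$ on the fibers of $S$ and $S'$ over $x$. For $x\notin I$ set $m_x=m'_x=0$. Call $(m,m')$ a \emph{matched pair}. On the space $Z\subset S\times S'$ of pairs $(z,z')$ lying over a same point $x$, define
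$$D(z,z')=m_x\big((-\infty,z]\big)-m'_x\big((-\infty,z']\big).$$

We claim that $D$ is continuous. This is clear over $I$. Let $(z_i,z_i')\to(z,z')$, with $(z,z')$ over $y\notin I$ and $(z_i,z'_i)$ over $y_i$. If $y_i\notin\supp w$, then $D(z_i,z_i')=0$. Otherwise, after extraction, $y_i$ also converges to a point $x\in\supp w$, which is not separated from $y$. If $x\prec y$, Lemma~\ref{l.order} shows that for large $i$ both $z_i$ and $z'_i$ come after the supports of the measures. Then $D(z_i,z'_i)=w(y_i)-w(y_i)=0$. If $y\prec x$, both come before the supports, and again $D(z_i,z'_i)=0$. This proves the claim.

Choose countably many matched pairs such that every point of $S$ and of $S'$ has positive density for one of them, and add them with positive summable weights. On the two fibers over any point we get finite measures with no atom, with full support, and with the same total mass. The corresponding sum of the functions $D$ is continuous on $Z$. It is strictly increasing in $z$ and strictly decreasing in $z'$, and on each pair of fibers its zero set is the graph of an increasing bijection $\Psi$.

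If $z'_-<\Psi(z)<z'_+$, the sum is positive at $(z,z'_-)$ and negative at $(z,z'_+)$. These signs persist at nearby points, so $\Psi$ is continuous. By symmetry, so is $\Psi^{-1}$.

For the last assertion, the image of a matched pair by $\iota$ is a matched pair. Include each pair together with its image, with the same weight. Then $\iota$ preserves the measures. Since the total masses agree, $\Psi$ commutes with $\iota$.
\end{proof}

\begin{corollary}\label{c.auto}
Let $\FF$ be an oriented non-singular foliation. A homeomorphism $g$ of $\Lambda$ that preserves (resp.\ reverses) all the orders is induced by a homeomorphism of the plane that is increasing (resp.\ decreasing) on the leaves. With this choice of orientation, it defines an element of $\Aut(L_\FF)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{p.unique} to the projections $g\circ p$ and $p$, reversing the orientation of the first bundle in the second case. Then use (F1).
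\end{proof}

\subsection{Foliations branching on one side}

\begin{proof}[Proof of Theorem~\ref{t.onesided}]
If $\FF$ has no branching, then $S=\Lambda\times\RR$. We let $g$ act by $(x,u)\mapsto(gx,\pm u)$, according to its effect on the orientation of the leaves.

Otherwise, every element of $\Aut(L_\FF)$ preserves the orientation of $\Lambda$, since the branchings are all on one side. Orient $\FF$. For a leaf $x$, let $I(x)\subset S^1$ be the open arc bounded by the endpoints of $x$ on its positive side, oriented from the initial endpoint to the final one. The group $\Aut(L_\FF)$ acts diagonally on
$$E=\{(x,\xi)\in\Lambda\times S^1 : \xi\in I(x)\}.$$

Along an increasing chart $t\mapsto x_t$, the arcs $I(x_t)$ decrease. No leaf belongs to a branching accumulated from its positive side, so the endpoints of $x_t$ converge to those of $x_{t_0}$ as $t$ decreases to $t_0$ \cite[Lemmas 2.4 and 2.7]{BM}. Hence $I(x_{t_0})=\bigcup_{t>t_0}I(x_t)$, and $E$ is open in $\Lambda\times S^1$.

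Over a small chart, $E$ is thus an open subset of $\RR\times\RR$ whose fibers are non-empty intervals. Such a set is a trivial bundle. Indeed, choose a continuous section, and parametrize the fibers from it by arclength for $d\xi/\delta$, where $\delta$ is the minimum of $1$ and of the distance to the complement.

Two distinct non-separated leaves $x,y$ have disjoint positive half-planes, so $I(x)\cap I(y)=\emptyset$. Therefore $E$ is Hausdorff. Finally, take two disjoint transversals from a nearby leaf $x_t$ to $x$ and to $y$, and continue them along $x$ and $y$. They give disjoint arcs in the closed positive half-disc of $x_t$, which therefore meet $x_t$ and the closure of $I(x_t)$ in the same order. So $E$ induces the same orders as $S$.

Proposition~\ref{p.unique} transports the action from $E$ to $S$, and Lemma~\ref{l.reduction} concludes.
\end{proof}

\section{From actions without shift to foliated planes}

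The aim of this section is to prove Theorem~\ref{t.main}. We fix a countable group $G$ and an action without shift. An increasing bijection of an ordered set has an infinite orbit as soon as it moves a point, and each branching of $\hL$ projects bijectively onto a branching of $\Lambda$. So the action on $\hL$ satisfies:
\begin{equation}\label{e.noshift}
\text{if $g\in G$ fixes a side of $\hL$, then it fixes all the endpoints of that side.}
\end{equation}

\subsection{Bridges and jumps}

Let $X$ be the disjoint union of a countable family of charts that covers $\hL$ and is invariant under $\iota$. This is a metrizable $1$-manifold, with an involution $\iota$ and a local homeomorphism $\pi\colon X\to\hL$ commuting with $\iota$.

Consider triples $(g,\alpha,\beta)$, where $g\in G$ and $\alpha,\beta\colon[0,1]\to X$ are embeddings satisfying
$$g\pi\alpha(t)=\pi\beta(t)\qquad\text{for all } t<1.$$
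Such a triple is a \emph{bridge} if the equality also holds for $t=1$. It is a \emph{jump} if $g\pi\alpha(1)\prec\pi\beta(1)$. Its \emph{trace} is the compact set $\{(\alpha(t),\beta(t)) : t\in[0,1]\}\subset X\times X$. The \emph{reverse} $(g^{-1},\beta,\alpha)$ of a bridge is a bridge. The \emph{mirror} $(g^{-1},\iota\beta,\iota\alpha)$ of a bridge is a bridge, and the mirror of a jump is a jump.

We fix two lists, with repetitions if necessary.
\begin{itemize}
\item A sequence of bridges, such that every $(g,x,y)$ with $g\pi(x)=\pi(y)$ equals $(g,\alpha(t),\beta(t))$ for some bridge $(g,\alpha,\beta)$ in the list and some $0<t<1$.
\item A sequence of jumps $(g_j,\alpha_j,\beta_j)_{j\geq1}$, such that every $(g,x,y)$ with $g\pi(x)\prec\pi(y)$ equals $(g_j,\alpha_j(1),\beta_j(1))$ for some $j$. There are only countably many such triples. If there is none, the functions $f_k$ below are taken to be zero.
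\end{itemize}
Let $R_k\subset X\times X$ be the union of the traces of the first $k$ bridges, of their reverses, of the first $k$ jumps, and of the mirrors of all these. It is compact and invariant under $(x,y)\mapsto(\iota y,\iota x)$.

Given $R\subset X\times X$, an \emph{$R$-chain of length $m\geq0$} from $x_0$ to $x_m$ is a sequence $x_0,\dots,x_m$ with $(x_{i-1},x_i)\in R$ for all $i$. An $R_k$-chain may cross a bridge in both directions, but it crosses a jump only forward. The next lemma is the only place where \eqref{e.noshift} is used.

\begin{lemma}\label{l.noreturn}
Let $(g,\alpha,\beta)$ be a jump and let $k,N\geq1$. There is $t_0<1$ such that no $R_k$-chain of length at most $N$ goes from $\beta([t_0,1))$ to $\alpha([t_0,1))$.
\end{lemma}

\begin{proof}
Otherwise there are $R_k$-chains $x^n_0,\dots,x^n_m$, with $m\leq N$, from $\beta(t_n)$ to $\alpha(t'_n)$, where $t_n,t'_n<1$ tend to $1$. After extraction, $m$ does not depend on $n$, and neither does the bridge or jump $(h_i,\alpha^i,\beta^i)$ used at step $i$. Write $x^n_{i-1}=\alpha^i(t_{i,n})$ and $x_i^n=\beta^i(t_{i,n})$.

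The sequence $x_0^n$ converges to $x_0=\beta(1)$ from one side, and $x_0^n\neq x_0$. Since $\alpha^i$ and $\beta^i$ are embeddings, we get by induction that $t_{i,n}$ converges from one side to some $\tau_i\neq t_{i,n}$. Likewise $x_i^n$ converges from one side to some $x_i\neq x_i^n$. Let $s_i$ be the side of $\hL$ along which $\pi(x_i^n)$ converges to $\pi(x_i)$.

As $h_i\pi\alpha^i=\pi\beta^i$ on $[0,1)$, we have $h_is_{i-1}=s_i$. If step $i$ uses a jump and $\tau_i=1$, then $s_i$ is the side that defines this jump, and $h_i\pi(x_{i-1})\prec\pi(x_i)$ among the endpoints of $s_i$. In all other cases $h_i\pi(x_{i-1})=\pi(x_i)$. Thus $h=h_m\cdots h_1$ satisfies
$$hs_0=s_m,\qquad h\pi(x_0)\preceq\pi(x_m)\ \text{ among the endpoints of }s_m.$$
Finally $x_m=\alpha(1)$, and $x_m^n=\alpha(t'_n)$. So $gs_m=s_0$ and $g\pi(x_m)\prec\pi(x_0)$. The element $gh$ fixes the side $s_0$ and satisfies $gh\pi(x_0)\prec\pi(x_0)$. This contradicts \eqref{e.noshift}.
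\end{proof}

It is essential that the chains start near $\beta(1)$ and not at $\beta(1)$. A leaf may belong to two branchings, one on each side, and a chain passing through it could use both.

\subsection{Slowly varying functions}

The following is a quantitative variant of Nachbin's separation theorem for ordered spaces \cite{Nachbin}.

\begin{lemma}\label{l.slow}
Let $R\subset X\times X$ and $A,B\subset X$ be compact, with $B\neq\emptyset$. Assume that no $R$-chain of length at most $N$ goes from $B$ to $A$. Then there is a continuous function $f\colon X\to[0,1]$, equal to $1$ on $B$ and to $0$ on $A$, such that
$$f(y)-f(x)\geq-\tfrac1N\qquad\text{for all }(x,y)\in R.$$
\end{lemma}

\begin{proof}
Fix a distance $d$ on $X$. For $\delta>0$ set
$$\rho_\delta(x)=\inf\Big\{\frac mN+\frac1\delta\sum_{i=0}^m d(y_i,x_{i+1})\Big\},$$
where the infimum is over $m\geq0$, $y_0\in B$ and $(x_i,y_i)\in R$ for $1\leq i\leq m$, with $x_{m+1}=x$. This function is Lipschitz and vanishes on $B$, and $\rho_\delta(y)\leq\rho_\delta(x)+\frac1N$ for $(x,y)\in R$.

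Suppose that $\rho_\delta$ takes a value less than $1$ on $A$ for arbitrarily small $\delta$. The corresponding sequences have $m<N$ and $d(y_i,x_{i+1})<\delta$. By compactness they accumulate on an $R$-chain of length less than $N$ from $B$ to $A$, which is excluded. So $f=\max(0,1-\rho_\delta)$ is suitable for small $\delta$.
\end{proof}

\subsection{A cocycle diverging at the branchings}

\begin{proposition}\label{p.cocycle}
There are continuous functions $f_k\colon X\to\RR$, $k\geq1$, with $f_k\circ\iota=-f_k$, such that the series
$$c(x,y)=\sum_{k\geq1}\big(f_k(y)-f_k(x)\big)$$
converges uniformly on the trace of each bridge of our list, and such that for every $j$,
$$\lim_{t\to1^-}c(\alpha_j(t),\beta_j(t))=+\infty.$$
\end{proposition}

\begin{proof}
Let $N_k=k^22^k$. By Lemma~\ref{l.noreturn}, for each $j$ there is an increasing sequence $(t_{j,k})_{k\geq j}$, tending to $1$, such that no $R_k$-chain of length at most $N_k$ goes from $\beta_j([t_{j,k},1))$ to $\alpha_j([t_{j,k},1))$. Put $T_{j,k}=[t_{j,k},t_{j,k+1}]$. Let $f_{j,k}$ be given by Lemma~\ref{l.slow} for $R_k$, $N_k$, $A=\alpha_j(T_{j,k})$ and $B=\beta_j(T_{j,k})$. Define
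$$f_k=k\sum_{j\leq k}\big(f_{j,k}-f_{j,k}\circ\iota\big).$$

Let $(x,y)\in R_k$. Since $(\iota y,\iota x)\in R_k$ too, the difference $f_k(y)-f_k(x)$ is a sum of $2k$ terms, each at least $-k/N_k$. Hence
\begin{equation}\label{e.lower}
f_k(y)-f_k(x)\geq-2^{1-k}\qquad\text{for }(x,y)\in R_k.
\end{equation}
If $(x,y)$ lies on the trace of one of the first $k$ bridges, this also applies to $(y,x)$, so $|f_k(y)-f_k(x)|\leq2^{1-k}$. This gives the uniform convergence.

In particular the series converges at $(\alpha_j(t),\beta_j(t))$ for each $t<1$, since this pair lies on the trace of a bridge. Let $k\geq j$ and $t\in T_{j,k}$. One of the $2k$ terms above is now equal to $k$, so
$$f_k(\beta_j(t))-f_k(\alpha_j(t))\geq k-2^{1-k}.$$
The other terms of the series with index $i\geq j$ are bounded below by \eqref{e.lower}. Those with $i<j$ are bounded below by $-2i^2$. Thus $c(\alpha_j(t),\beta_j(t))\geq k-C_j$ on $T_{j,k}$, where $C_j$ depends only on $j$. The intervals $T_{j,k}$, $k\geq j$, cover $[t_{j,j},1)$, so the limit is $+\infty$.
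\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

For $g\in G$, the map $x\mapsto g\pi(x)$ identifies each component of $X$ with a chart of $\hL$. We glue trivial bundles over all these charts. Let $E$ be the quotient of $G\times X\times\RR$ by the relation
$$(g',x',u)\sim\big(g,x,u+c(x,x')\big)\qquad\text{whenever } g\pi(x)=g'\pi(x').$$
By Proposition~\ref{p.cocycle}, $c$ is defined and continuous on the overlaps of these charts. It satisfies $c(x,x'')=c(x,x')+c(x',x'')$, and $c(x,x)=0$. So $E$ is a principal $\RR$-bundle over $\hL$, and the zero section of the chart of $(g',x')$ has coordinate $c$ in the chart of $(g,x)$.

We check that $E$ is Hausdorff. Only points lying over distinct non-separated points $g\pi(x)\prec g'\pi(x')$ need attention. One of the jumps of our list ends at $(g'^{-1}g,x,x')$. So the difference between the two zero sections tends to $+\infty$ along the common side. Hence any two boxes of bounded height over small enough charts are disjoint, and the first comes before the second. Thus $E$ is an oriented line bundle, and it induces the order $\prec$.

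The formulas
$$h\cdot[g,x,u]=[hg,x,u],\qquad \iota[g,x,u]=[g,\iota x,-u]$$
define an action of $G$ on $E$ and an involution of $E$. The second is well defined because $c(\iota x,\iota x')=-c(x,x')$. They commute, they cover the given maps of $\hL$, and they preserve the length $|du|$. If $h$ fixes $g\pi(x)$, then $[hg,x,u]=[g,x,u+c(x,x)]=[g,x,u]$, so $h$ fixes this fiber pointwise.

By Proposition~\ref{p.unique}, there is a homeomorphism $E\to\hS$ over $\hL$ that is increasing on the fibers and commutes with $\iota$. It transports the action and the length to $\hS$, and both descend to $S=\hS/\iota$. The resulting action preserves $\FF$ and induces the given action on oriented leaves. Lemma~\ref{l.reduction} concludes the proof. \qed

\section{Actions that do not extend}

In this section we prove Theorem~\ref{t.examples}. Both examples rely on transversals that are forced to meet.

\subsection{Trees of crossing lines}

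Take a countable tree, and a copy $A_v$ of $\RR$ for each vertex $v$. For each edge $e=\{v,w\}$, identify a bounded open interval of $A_v$ with one of $A_w$ by an increasing homeomorphism, and call the result $J_e$. We require that, inside each $A_v$, these intervals have pairwise disjoint closures.

We get a connected oriented $1$-manifold, which is disconnected by each of its points. Its branchings are the pair of upper endpoints and the pair of lower endpoints of each $J_e$. We order them so that \emph{one of the two lines comes first at the upper end of $J_e$, and second at the lower end}. We call the result a \emph{tree of crossing lines}.

\begin{lemma}\label{l.cross}
Consider an oriented line bundle inducing these orders. Any continuous section over the closure of $J_e$ in $A_v$ meets any continuous section over the closure of $J_e$ in $A_w$, at a point above $J_e$.
\end{lemma}

\begin{proof}
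By Lemma~\ref{l.order}, the two sections are in opposite orders near the two ends of $J_e$.
\end{proof}

\subsection{An action of $\ZZ\times F_2$}

\begin{proof}[Proof of Theorem~\ref{t.examples}(1)]
Write $F_2=\langle a,b\rangle$. Consider the tree whose vertices are the cosets $\gamma\langle a\rangle$ and $\gamma\langle b\rangle$, and whose edges are the elements $\gamma\in F_2$. The \emph{$a$-lines} are the components of the quotient of $F_2\times\RR$ by $(\gamma a,t)\sim(\gamma,t+2)$. The \emph{$b$-lines} are defined in the same way from a second copy of $F_2\times\RR$. For each $\gamma$, identify the two copies of $\{\gamma\}\times(0,1)$, and let the $a$-line come first at the upper end. This is a tree of crossing lines, on which $F_2$ acts by left multiplication.

To the end $+\infty$ of each line, attach a copy of $O\times[0,\infty)$, so that every point $(o,0)$ is a limit of $t\to+\infty$. This creates a branching, which we order as $O$. The resulting manifold $\Lambda$ is still simply connected. By (F4) it is the leaf space of an oriented foliation $\FF$. The group $F_2$ acts on $\Lambda$, permuting the copies of $O\times[0,\infty)$ by identity maps.

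Choose an increasing automorphism $\theta$ of $O$ and a point $o$ with $o<\theta(o)$. Let $g$ be the identity on the tree of lines. Let it act by $\theta$ on the copies of $O$ attached to $a$-lines, and by $\theta^{-1}$ on those attached to $b$-lines. Then $g$ commutes with $F_2$. By Corollary~\ref{c.auto} we get a faithful action of $\ZZ\times F_2$ on $S^1$, preserving $L_\FF$ and all orientations.

Assume that it has an extension $\Phi$. Let $A$ and $B$ be the lines of $\langle a\rangle$ and $\langle b\rangle$, so that $A\cap B=(0,1)$. Take a continuous section $\sigma$ over $A\cup\{(o,0)\}$. Then $\Phi(g)\sigma$ is a section over $A\cup\{(\theta(o),0)\}$. By Lemma~\ref{l.order}, there is $t_0$ such that $\Phi(g)\sigma(t)>\sigma(t)$ for $t\geq t_0$.

The map $\Phi(a)$ commutes with $\Phi(g)$, is increasing on the leaves, and translates $A$ by $2$. So the section $\Phi(a)^{-n}\sigma$ satisfies the same inequality for $t\geq t_0-2n$. For large $n$, we obtain a section over $[0,1]\subset A$ all of whose points are moved forward by $\Phi(g)$.

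In the same way, using $b$ and $\theta^{-1}(o)<o$, we obtain a section over $[0,1]\subset B$ all of whose points are moved backward by $\Phi(g)$. By Lemma~\ref{l.cross} the two sections have a common point, which is absurd.
\end{proof}

\subsection{An uncountable action with finite branchings}

\begin{proof}[Proof of Theorem~\ref{t.examples}(2)]
Let $\mathcal J=\{J_n,J'_n : n\in\NN\}$ be a family of open intervals of $(0,1)$ with pairwise disjoint closures. Let $\Gamma$ be the free group on generators $\gamma_n$, $n\in\NN$. In $\Gamma\times\RR$, identify $\{\gamma\}\times J_n$ with $\{\gamma\gamma_n\}\times J'_n$ by the increasing affine map, and let the line of $\gamma$ come first at the upper end. We get a tree of crossing lines $\Lambda$ with an action of $\Gamma$, and an oriented foliation $\FF$ whose branchings have two leaves. By Theorem~\ref{t.main}, the action of every countable subgroup of $\Aut(L_\FF)$ extends.

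We identify $\RR$ with the line $A=\{1\}\times\RR$. Then $A\cap\gamma_nA=J_n=\gamma_n(J'_n)$. For $J\in\mathcal J$, let $K_J=\Homeo_+(J)$. The full product $\Pi=\prod_{J\in\mathcal J}K_J$ acts on $\Lambda$, by the identity outside the intervals $J\subset A$. By Corollary~\ref{c.auto}, $\Gamma$ and $\Pi$ generate a subgroup $G$ of $\Aut(L_\FF)$. We assume that its action has an extension $\Phi$, and look for a contradiction.

Let $\sigma\subset S$ be the image of a continuous section over $[0,1]\subset A$. Let $C$ be a compact neighborhood of $\sigma$ inside the open set $p^{-1}(A)$. Choose a symmetric open neighborhood $V$ of the identity in $\Homeo(D^2)$ such that $h(\sigma)\subset C$ for all $h\in V^6$, and put $W=\Phi^{-1}(V)$. Since $\Homeo(D^2)$ is second countable, $G$ is covered by countably many translates $g_iW$.

\emph{Claim: for all but finitely many $J\in\mathcal J$, the projection of $W^2\cap\Pi$ to $K_J$ is onto.} Otherwise, assign to the indices $i$ distinct intervals $J(i)$ for which it is not onto. The set $g_iW\cap\Pi$ does not project onto $K_{J(i)}$ either, because $u^{-1}v\in W^2\cap\Pi$ for any two of its elements $u,v$. Choose $k\in\Pi$ whose coordinate at $J(i)$ lies outside this projection, for every $i$. Then $k$ belongs to no $g_iW$, a contradiction.

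Fix $n$ such that the claim holds for both $J_n$ and $J_n'$, and write $\gamma=\gamma_n$ and $K=K_{J_n}$. Note that $\gamma^{-1}K\gamma=K_{J'_n}$. As $K$ is uncountable, it contains distinct elements $k,k'$ that lie in a same translate $g_iW$, and such that $\gamma^{-1}k\gamma$ and $\gamma^{-1}k'\gamma$ also lie in a same translate. Then $x=k^{-1}k'$ is not trivial, and both $x$ and $\gamma^{-1}x\gamma$ belong to $W^2$.

Conjugating $x$ by an element of $\Pi$ is the same as conjugating it by the projection of that element to $K$. So by the claim, every conjugate $y$ of $x^{\pm1}$ in $K$ belongs to $W^6$. For the same reason $\gamma^{-1}y\gamma\in W^6$.

By Lemma~\ref{l.cross} there is a point $z\in\sigma\cap\Phi(\gamma)\sigma$, lying over some $t_0\in J_n$. For every $y$ as above we get
$$\Phi(y)z\in C\cap\Phi(\gamma)C.$$
This set is a compact subset of $p^{-1}(A\cap\gamma A)=p^{-1}(J_n)$. So the points $y(t_0)$ stay in a compact subset of $J_n$. But $K$ is transitive on increasing pairs of points, so $y(t_0)$ can be any point of $J_n$ above $t_0$. This is the desired contradiction.
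\end{proof}

\section{The complexity of the extension problem}

In this section we prove Theorem~\ref{t.analytic}. To each tree $T$ on $\NN$ we associate an action $\varphi_T$ that extends if and only if $T$ has an infinite branch.

\subsection{A foliation with two branchings}

Let $\Omega=\Omega_-\cup\RR\cup\Omega_+$ be the open interval obtained by attaching to $\RR$ two half-lines $\Omega_\pm$, with origins $\pm\infty$. For each $n\in\frac14\ZZ$, take a plane $P_n=\Omega\times\RR$ with coordinates $(t,v)$. Glue these planes along the \emph{strip} $\{t\in\RR\}$, on which we use the common coordinates $(t,u)$, with $u=nt+v$.

The resulting surface $P$ is Hausdorff, since $(n-n')t$ diverges at $\pm\infty$ for $n\neq n'$. It is simply connected and not compact, so it is a plane. We give it the foliation $\FF$ by the lines on which $t$ is constant. The leaf space is the union of $\RR$ and of the half-lines $\Omega_\pm\times\{n\}$. There are two branchings, both ordered as $\ZZ$. We call $n$ the \emph{index}.

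A continuous function $\alpha\colon\RR\to\RR$ \emph{has slope} $m\in\ZZ$ if $\alpha(t)-mt$ is constant near $+\infty$ and constant near $-\infty$.

\begin{lemma}\label{l.maps}
The following homeomorphisms of the strip extend to homeomorphisms of $P$ preserving $\FF$. For $t\in\Omega_\pm$, the extensions fix the coordinate $t$ and act on $v$ by affine maps that do not depend on $t$.
\begin{enumerate}
\item The reflection $R_\alpha(t,u)=(t,2\alpha(t)-u)$, where $\alpha$ has slope $m$. It acts on the index by $n\mapsto2m-n$.
\item The map $H(t,u)=\big(q(t),\ \alpha_3(q(t))+\lambda(t)(u-\alpha_1(t))\big)$. Here $q$ is an increasing homeomorphism of $\RR$ that is affine near $\pm\infty$; the functions $\alpha_1,\dots,\alpha_4$ have slopes $m_1,\dots,m_4$ with $m_2-m_1=m_4-m_3>0$; and $\lambda$ is a positive continuous function such that
$$(\alpha_4-\alpha_3)\circ q=\lambda\cdot(\alpha_2-\alpha_1).$$
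It acts on the index by $n\mapsto n+m_3-m_1$. It conjugates $R_{\alpha_1}$ to $R_{\alpha_3}$ and $R_{\alpha_2}$ to $R_{\alpha_4}$.
\end{enumerate}
Every relation that these maps satisfy on the strip holds on $P$.
\end{lemma}

\begin{proof}
For large $|t|$, the map $R_\alpha$ reads $v\mapsto\text{const}-v$ from $P_n$ to $P_{2m-n}$. This gives the first item.

For the second, work near one end of $\RR$. There, $\alpha_i(t)=m_it+c_i$, and $\lambda(t)=(d\,q(t)+c_4-c_3)/(d\,t+c_2-c_1)$ with $d=m_2-m_1$. So $\lambda(t)$ tends to the slope of $q$, and $t\lambda(t)-q(t)$ has a finite limit. From $P_n$ to $P_{n+m_3-m_1}$, the map $H$ reads
$$v\mapsto c_3+\lambda(t)(v-c_1)+(n-m_1)\big(t\lambda(t)-q(t)\big).$$
This converges to an increasing affine map, which we use over the whole half-line. The map $H$ is affine on each leaf and sends the graphs of $\alpha_1,\alpha_2$ to those of $\alpha_3,\alpha_4$, which gives the conjugacies. Finally, the extensions are determined by continuity from the strip, so they respect composition.
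\end{proof}

\subsection{The group and its actions}

The group $G$ has the following generators:
\begin{itemize}
\item involutions $r$ and $r_j$, for $j\in\NN$;
\item for each finite sequence $s=(s_0,\dots,s_{k-1})\in\NN^k$ with $k\geq1$, involutions $r_{s,0},\dots,r_{s,k}$ and elements $a_{s,0},\dots,a_{s,k-1}$ and $b_s$.
\end{itemize}
Its other relations are
$$a_{s,j}\,r\,a_{s,j}^{-1}=r_{s,j},\qquad a_{s,j}\,r_j\,a_{s,j}^{-1}=r_{s,j+1},\qquad [b_s,r_{s,0}]=[b_s,r_{s,k}]=1.$$

Let $T$ be a tree on $\NN$, that is, a set of finite sequences closed under taking prefixes. Let $T^\uparrow$ be the set of sequences $s$ for which some $s'\in T$ of the same length satisfies $s'_j\leq s_j$ for all $j$. We define an action $\varphi_T$ on the oriented leaves by the table below, where $q_0(t)=\min(t,2t)$.
$$
\begin{array}{c|c|c|c}
\text{generator}&\text{on }t\in\RR&\text{on the index}&\text{orientation of leaves}\\\hline
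r&t&-n&\text{reversed}\\
r_j&t&2-n&\text{reversed}\\
r_{s,j}&t&2j-n&\text{reversed}\\
a_{s,j}&t-s_j&n+j&\text{preserved}\\
b_s,\ s\notin T^\uparrow&q_0(t)&n&\text{preserved}\\
b_s,\ s\in T^\uparrow&t&n&\text{preserved}
\end{array}
$$
The relations of $G$ are satisfied. For now, $G$ acts trivially on the coordinate $t\in\Omega_\pm$. We modify this on some half-lines to make the action faithful.

Let $K$ be the kernel of the action on the index; it does not depend on $T$. The group $G$ is a multiple HNN extension of a free product $B$ of groups of order two, along infinite dihedral subgroups. These subgroups act faithfully on the index. So $K$ acts on the Bass--Serre tree with trivial edge stabilizers. Its vertex stabilizers are torsion-free subgroups of conjugates of $B$, hence free by Kurosh's theorem. Therefore $K$ is free \cite{Serre}, and it has a faithful action on the half-line $\Omega_+$.

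The stabilizer of the index $\frac14$ is exactly $K$. We let $G$ act on the half-lines $\Omega_+\times\{n\}$, for $n\in\pm\frac14+\ZZ$, by the induced action on $G\times_K\Omega_+$. The action $\varphi_T$ is now faithful. By Corollary~\ref{c.auto}, it is an action $\varphi_T\colon G\to\Aut(L_\FF)$.

\begin{proposition}\label{p.reduction}
The action $\varphi_T$ extends if and only if $T$ has an infinite branch.
\end{proposition}

\begin{proof}
Assume that $\varphi_T$ has an extension $\Phi$. Let $x$ be one of the involutions in the generating set, and let $m\in\ZZ$ be the index it fixes. The map $\Phi(x)$ preserves each leaf of $P_m$ and reverses its orientation. So it has a unique fixed point on each of these leaves, and this point depends continuously on the leaf. In the strip the fixed points form the graph of a continuous function $\alpha_x$, and $\alpha_x(t)-mt$ converges at $\pm\infty$. We write $\alpha_{s,j}$ for $\alpha_{r_{s,j}}$.

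Since $\alpha_{r_j}-\alpha_r$ tends to $+\infty$ at $+\infty$, we can choose $n_j\in\NN$ with $\alpha_{r_j}(n_j)>\alpha_r(n_j)$. Let $k\geq1$ and $s=(n_0,\dots,n_{k-1})$. The map $\Phi(a_{s,j})$ is increasing on the leaves, sends the leaf $t=n_j$ to the leaf $t=0$, and sends the graphs of $\alpha_r,\alpha_{r_j}$ to those of $\alpha_{s,j},\alpha_{s,j+1}$. So $\alpha_{s,j+1}(0)>\alpha_{s,j}(0)$ for all $j<k$. Hence $\delta=\alpha_{s,k}-\alpha_{s,0}$ satisfies $\delta(0)>0$.

Suppose that $s\notin T^\uparrow$. The map $\Phi(b_s)$ preserves the graphs of $\alpha_{s,0}$ and $\alpha_{s,k}$, so $\delta(t)$ and $\delta(2t)$ have the same sign for $t<0$. As $\delta$ is negative near $-\infty$, it is negative on $(-\infty,0)$. This contradicts $\delta(0)>0$.

So $(n_0,\dots,n_{k-1})\in T^\uparrow$ for every $k$. The sequences $s'\in T$ with $s'_j\leq n_j$ for all $j$ thus form an infinite, locally finite subtree. By K\"onig's lemma, $T$ has an infinite branch.

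Conversely, let $(z_j)$ be an infinite branch of $T$. Set $\alpha_r=0$ and $\alpha_{r_j}(t)=t-z_j$. Fix a sequence $s$ of length $k$, and put $w_j=z_j-s_j$ for $j<k$. If $s\notin T^\uparrow$, some $w_j$ is positive, so we can choose numbers $l_j>0$ with $\sum_j l_jw_j>0$. If $s\in T^\uparrow$, take $l_j=1$.

Fix $M>\max_j|w_j|$. Let $\lambda_j$ be a positive continuous function, equal to $l_j$ on $[-M,M]$ and to $1$ near $\pm\infty$. For $0\leq j\leq k$, the function
$$\alpha_{s,j}(t)=\sum_{i<j}\lambda_i(t)(t-w_i)$$
has slope $j$. We send each involution $x$ of the generating set to the reflection $R_{\alpha_x}$. We have
$$(\alpha_{s,j+1}-\alpha_{s,j})(t-s_j)=\lambda_j(t-s_j)\cdot(\alpha_{r_j}-\alpha_r)(t).$$
So Lemma~\ref{l.maps} provides an image for $a_{s,j}$ that satisfies its two relations.

If $s\in T^\uparrow$, we send $b_s$ to the identity. Otherwise, $\delta=\alpha_{s,k}-\alpha_{s,0}$ is negative on $(-\infty,0]$. Indeed it equals $\sum_jl_j(t-w_j)$ on $[-M,0]$, and all its terms are negative for $t\leq-M$. Hence $\delta\circ q_0=\lambda\cdot\delta$ for a positive continuous function $\lambda$, equal to $1$ on $[0,\infty)$. Lemma~\ref{l.maps} provides an image for $b_s$ that commutes with $R_{\alpha_{s,0}}$ and $R_{\alpha_{s,k}}$.

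We have defined an action of $G$ on $P$. Over the half-lines $\Omega_+\times\{n\}$ with $n\in\pm\frac14+\ZZ$, its action on $v$ does not depend on $t$. So we may replace the trivial action on $t$ there by the induced action chosen above. The result acts on oriented leaves as $\varphi_T$ does, and Lemma~\ref{l.reduction} concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{t.analytic}}

The homeomorphisms of $D^2$ that preserve $\FF$ form a closed subgroup $\Homeo(D^2,\FF)$ of $\Homeo(D^2)$. Indeed, a uniform limit of maps sending small leaf segments into plaques of a given flow box does the same. So $\Hom(G,\Homeo(D^2,\FF))$ is a Polish space. The set of actions that extend is its image under the restriction to $S^1$, and is therefore analytic.

The image of a generator under $\varphi_T$ depends at most on whether one sequence $s$ belongs to $T^\uparrow$. This is determined by finitely many coordinates of $T$. So the map $T\mapsto\varphi_T$ is continuous. The trees with an infinite branch form a complete analytic set, which in particular is not Borel \cite[Theorem 27.1]{Kechris}. By Proposition~\ref{p.reduction}, they form the preimage of the set of actions that extend. Since every $\varphi_T$ is faithful and preserves $L_\FF$, both assertions follow. \qed

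\end{document}
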